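# Cauchy Horizon Stability without Loss of Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a causal field theory, obeying the dominant energy condition, with a black hole whose Cauchy horizon survives every small spherically symmetric perturbation of finite energy, back reaction included. The solutions continue through the horizon with the regularity of their initial data. In this class strong cosmic censorship fails even when rough data are admitted. Without symmetry, linear waves have finite energy at the horizon whenever their data have some Sobolev regularity above the energy.

PACS numbers: 04.20.Dw, 04.70.Bw

General relativity is deterministic only as far as the first Cauchy horizon. One would like to know whether a reasonable restriction on matter, together with a reasonable notion of generic data, always removes these horizons from black holes. In this letter we show that, in spherical symmetry, causality and the dominant energy condition are not enough, even when all data of finite energy are allowed.

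We take strong cosmic censorship in Christodoulou's form [1]: the maximal globally hyperbolic development of generic data has no extension with a continuous metric and locally square integrable Christoffel symbols. By the *rough* version we mean the one in which the data need only have finite energy. This is harder to violate than the smooth version, since the horizon has to withstand more perturbations.

The mechanism behind the conjecture is Penrose's blueshift [2], whose rate is the surface gravity $\kappa_1$ of the Cauchy horizon. With a positive cosmological constant it competes with the redshifts $\kappa_2$ and $\kappa_3$ of the event and cosmological horizons. Brady, Moss and Myers [3] arrived at the stability conditions $\kappa_1<\kappa_2$ and $\kappa_1<\kappa_3$, which Reissner–Nordström–de Sitter holes never meet. German and Moss [4] met them with a spacelike shell that obeys the weak, but not the dominant, energy condition. Their analysis was linear. Santiago-Germán [5] later found static geometries that satisfy both inequalities and the dominant energy condition, and geometries with $\kappa_1=0$ have been proposed as a cure for mass inflation [6].

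These inequalities are now understood to concern data of low regularity. For smooth data the quasinormal modes decide, and they indicate that censorship fails near extremality [7,8]. Nonlinear extension theorems are known in spherical symmetry if fast decay on the event horizon is assumed [9].

Dafermos and Shlapentokh-Rothman [10] showed that rough data restore censorship for linear waves. On every subextremal Reissner–Nordström–de Sitter hole, generic data of finite energy give infinite energy at the Cauchy horizon, and so do generic data in $H^s\times H^{s-1}$ with $s$ slightly above 1. Their examples can be taken spherically symmetric, and their proof relies on $\kappa_1>\kappa_2$. Rossetti [11] has obtained mass inflation from rough data in the nonlinear problem.

We shall show that this rescue is not available in general. For a class of large black holes, the conditions $\kappa_1<\kappa_2$ and $\kappa_1<\kappa_3$ imply nonlinear stability with no loss of regularity. The data are posed on a surface crossing the exterior, and the decay is proved rather than assumed. We know of no earlier result of this kind.

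It helps to see first why familiar matter fails. For a metric $-F\,dt^2+dr^2/F+r^2d\omega^2$, with any cosmological constant counted as matter, Einstein's equations give

$$(rF)'=1-8\pi r^2\rho,\qquad (r^2F')'=16\pi r^2p_\perp. \tag{1}$$

Let $F<0$ between zeros $r_1<r_2$, with $\kappa_i=|F'(r_i)|/2$ and $\kappa_2>0$. Multiply the second equation by $(r_2-r)/r$ or by $(r-r_1)/r$ and integrate by parts. The result is

$$\kappa_1=\frac{4\pi}{3}(r_2-r_1)\Big(2+\frac{r_2}{r_1}\Big)\langle p_\perp\rangle_1,\qquad \kappa_2=\frac{4\pi}{3}(r_2-r_1)\Big(2+\frac{r_1}{r_2}\Big)\langle p_\perp\rangle_2, \tag{2}$$

where the averages over $[r_1,r_2]$ have weights $r(r_2-r)$ and $r(r-r_1)$. The ratio of the first weight to the second is decreasing. If $p_\perp$ is nonincreasing in $r$, then $\langle p_\perp\rangle_1\ge\langle p_\perp\rangle_2>0$, and hence $\kappa_1>\kappa_2$. This covers Maxwell and Born–Infeld fields with any cosmological constant.

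We therefore need matter whose pressure can fall under compression without making its equations ill posed. A sigma model of the type used for global monopoles [12] has this property. Take

$$S=\frac1{16\pi}\int\big(\mathcal R-\mathcal F_{ab}\mathcal F^{ab}-2\nabla_a\phi\nabla^a\phi-2W(X)\big)\,dV,\qquad X=\tfrac12\nabla_an\cdot\nabla^an, \tag{3}$$

where $\mathcal F$ is a Maxwell field, $\phi$ is a real scalar, and $n$ is a unit vector in $\mathbb R^3$. In spherical symmetry $\mathcal F$ is a Coulomb field of charge $q$, and $n$ is the hedgehog, which maps each sphere identically to the target. Then $X=r^{-2}$. The hedgehog solves its equation in every spherical metric, because the identity map is harmonic and $\nabla^aX\,\nabla_an=0$.

The function $W$ is built from a profile. Let $f_0$ be smooth, with zeros $x_1<x_2<x_3$ in $(-L,L)$, of which $x_2$ and $x_3$ are simple. Suppose that $f_0$ is positive just below $x_1$, negative on $(x_1,x_2)$ and positive on $(x_2,x_3)$. For $R>2L$ put $f(r)=f_0(r-R)$ and $r_i=R+x_i$. Choose $q\neq0$ with $q^2/r^2\le1/8$ on $|r-R|\le L$, and on this interval define

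$$W(X)=X-q^2X^2-\gamma X\,(rf)',\qquad X=r^{-2}, \tag{4}$$

with a constant $\gamma>0$. For small $\gamma$ we have $W''<0$, since this holds at $\gamma=0$, and likewise

$$W'>0,\qquad W-XW'>0,\qquad W'+2XW''>0. \tag{5}$$

Continue $W$ to all real $X$ by cutting $W''$ off smoothly just outside the interval. This preserves (5) and $W''\le0$. For weak fields we then have an ordinary sigma model and a positive cosmological constant $W(0)$.

The stress tensor of $n$ is

$$8\pi T_{ab}=W'\,(\nabla_an\cdot\nabla_bn-Xg_{ab})-(W-XW')\,g_{ab}. \tag{6}$$

This is a positive multiple of a sum of massless scalar stress tensors, plus a positive vacuum energy. The theory therefore obeys the dominant energy condition for all field configurations.

The principal symbol of the equation for $n$ is

$$W'\,\xi^a\xi_a\,\mathbb 1+W''(\xi^a\nabla_an)\otimes(\xi^b\nabla_bn).$$

It is negative definite for every timelike $\xi$, so no signal outruns light. On the hedgehog, the kinetic term has coefficient $W'$ and the gradient energy has a Hessian with eigenvalues $W'$ and $W'+2XW''$. By (5), the equation is hyperbolic for all nearby configurations, symmetric or not.

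The fields $n$ and $\mathcal F$ together have $8\pi r^2\rho=h(r)$, where $h=r^2W+q^2/r^2=1-\gamma(rf)'$. By (1), with $\phi$ constant there is a black hole solution

$$ds^2=\gamma^{-1}\big(-f\,dt_s^2+f^{-1}dr^2\big)+r^2d\omega^2. \tag{7}$$

Its surface gravities, relative to $\partial/\partial t_s$, are $\kappa_i=|f_0'(x_i)|/2$. These can be prescribed freely, and $\kappa_1=0$ is allowed.

Now let $\phi$ vary. For a metric $-e^{2\sigma}dU\,dV+r^2d\omega^2$ the field equations are

$$\begin{aligned}(rr_U)_V&=-\tfrac14e^{2\sigma}(1-h),\qquad (r\phi_U)_V=-r_U\phi_V,\\ \sigma_{UV}&=-\phi_U\phi_V+\frac{r_Ur_V}{r^2}+\frac{e^{2\sigma}}{4r^2}\Big(1-h+\tfrac12rh'\Big).\end{aligned} \tag{8}$$

There is also the Raychaudhuri constraint

$$rr_{UU}-2r\sigma_Ur_U+r^2\phi_U^2=0, \tag{9}$$

and its counterpart in $V$. By (8), the left side of (9) is independent of $V$, so the constraints propagate.

Write $Z=(r,\sigma,\phi)$. A solution has *finite energy* if $Z$ is $H^1$ on its initial null segments and $Z_{UV}$ is locally $L^2$. On a spacelike initial curve we ask instead for $Z\in H^1$ with normal derivative in $L^2$. The metric is then continuous, and both the Christoffel symbols and $\nabla\phi$ are locally square integrable.

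The local theory in this class is elementary. On a square of side $d$, with $L^2$ norms throughout,

$$\|Z_UZ_V\|\le\big(\|Z_U\|_{\rm data}+d^{1/2}\|Z_{UV}\|\big)\big(\|Z_V\|_{\rm data}+d^{1/2}\|Z_{UV}\|\big).$$

Iteration of (8) for $Z_{UV}$ is thus a contraction when $d$ is small in terms of the size of the data. Covering a compact part of a domain of dependence by such squares gives *Cauchy stability*: data close to those of a given solution produce a unique nearby solution there. By (8) and (9), $r_U$ and $r_V$ are then uniformly close as well.

Data of class $C^k$ give $C^k$ solutions on the same domain, because the highest derivatives obey linear transport equations with integrable coefficients. Estimates derived for smooth solutions pass to these classes by approximation.

For the global problem we use Bondi coordinates, as in [13]. Fix radii

$$r_1<r_b<r_\Gamma<r_2<r_0<r_3<r_c,$$

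at offsets from $R$ that do not depend on $R$, with $f<0$ on $(r_3,r_c]$. From each point of the timelike line $r=r_0$ draw the future ingoing ray as far as $r_b$ and the future outgoing ray as far as $r_c$. Call their union $\Sigma_t$. Then

$$ds^2=\gamma^{-1}\big(-e^{2\delta}H\,dt^2+2\eta e^\delta\,dt\,dr\big)+r^2d\omega^2,\qquad H=f-\frac{2m}{r}, \tag{10}$$

where $\eta=1$ for $r<r_0$ and $\eta=-1$ for $r>r_0$. We fix $t$ by requiring $\delta=0$ at $r_0$. The quantity $\gamma m$ is the perturbation of the Hawking mass function. Set

$$G=\tfrac12\eta e^\delta H,\qquad D=\partial_t+G\partial_r,\qquad P=r\partial_r\phi,\qquad Q=rD\phi .$$

The vector $D$ is null, and (8) and (9) give

$$\partial_r\delta=P^2/r,\qquad \partial_rm=\tfrac12HP^2,\qquad Dm=\eta e^{-\delta}Q^2, \tag{11}$$

$$\partial_rQ=-GP/r,\qquad \partial_tP+\partial_r(GP)=-Q/r. \tag{12}$$

The first two equations of (11) imply a cancellation in the local redshift factor,

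$$K\equiv\partial_rG=\tfrac12\eta e^\delta\,(f'+2m/r^2). \tag{13}$$

In particular, $K$ stays bounded even if $P$ does not. At $r_0$, the vector $D$ on each side is $G$ times the vector $\partial_r$ of the other side, so

$$Q_{\rm in}=G_{\rm in}P_{\rm out},\qquad Q_{\rm out}=G_{\rm out}P_{\rm in}. \tag{14}$$

The free data on $\Sigma_0$ are $P\in L^2$ and the number $m(0,r_0)$. Their size is

$$\varepsilon=|m(0,r_0)|+\int_{r_b}^{r_c}P(0,r)^2\,dr .$$

**Theorem 1.** *Suppose that $\kappa_1<\kappa_*\equiv\min(\kappa_2,\kappa_3)$. For large $R$, and then small $\gamma$, the following hold.*

*(a) There is $\varepsilon_0>0$ such that every spherically symmetric solution with $\varepsilon<\varepsilon_0$ has a Cauchy horizon, up to which $|m|\le C\varepsilon$. The solution has infinitely many finite energy extensions across an open part of this horizon.*

*(b) For each integer $k\ge1$ with $k\kappa_1<\kappa_*$ there is $\varepsilon_k>0$ such that, if $\varepsilon<\varepsilon_k$ and $\phi$ is $C^k$ on both segments of $\Sigma_0$, the extensions can be chosen with $g$ and $\phi$ of class $C^k$.*

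*One choice of $R$ and $\gamma$ serves for all such $k$. No smallness of the $C^k$ norm is required.*

To prove this, choose $a<a'<\kappa_*$ with $a>k\kappa_1$ for every admissible $k$. This is possible because either $\kappa_1=0$ or there are only finitely many such $k$. We assume provisionally that $|m|+|\delta|\le\mu$, for a small $\mu$, and recover this bound below. In the estimates that determine $R$, the positive constants $c$ and $C$ are independent of $R$.

We begin with the exterior, using a redshift weight in the spirit of [14]. Let $w=e^{-N(r-r_2)^2}$ for $r<r_0$ and $w=e^{-N(r-r_3)^2}$ for $r>r_0$. On the background, $-Gw'/w$ is $N$ times a function that is positive except at $r_2$ and $r_3$. At those two points $K$ equals $\kappa_2$ and $\kappa_3$. For large $N$, and then small $\mu$, it follows from (13) that

$$K-Gw'/w\ge a'. \tag{15}$$

Multiplying the second equation of (12) by $2wP$ gives

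$$\partial_t(wP^2)+\partial_r(wGP^2)+(K-Gw'/w)\,wP^2=-2wPQ/r. \tag{16}$$

Let $E=\int_{r_b}^{r_c}wP^2dr$, and let $B$ be the sum of the values of $P^2$ at the four ends of $[r_b,r_0]$ and $[r_0,r_c]$. At each end $G$ is nonzero and points out of the interval. From (14) and the first equation of (12), we have $Q^2\le C(E+B)$ on $\Sigma_t$. Hence

$$\dot E+a'E+cB\le CR^{-1}(E+B).$$

For large $R$ the right side can be absorbed, and

$$e^{at}E(t)+\int_0^te^{at'}(E+B)\,dt'\le C\varepsilon. \tag{17}$$

At $r_0$, equations (11) and (14) give $\partial_tm=\frac14H^2(P_{\rm out}^2-P_{\rm in}^2)$. Integrating this in $t$, and then (11) in $r$, we obtain $|m|+|\delta|\le C\varepsilon$. For small $\varepsilon$ this improves the provisional bound.

The data on $\Sigma_t$ therefore stay of size $C\varepsilon$. Since the sides $r=r_b$ and $r=r_c$ are spacelike future boundaries, Cauchy stability about (7) continues the solution by one unit of $t$ at a time, keeping $|m|+|\delta|\le\mu$. So the solution exists for all $t\ge0$. Repeating the estimate with $r_\Gamma$ in place of $r_b$ gives, on the spacelike line $\Gamma=\{r=r_\Gamma\}$,

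$$\int_0^\infty e^{at}(P^2+Q^2)\,dt\le C\varepsilon. \tag{18}$$

We turn to the future of $\Gamma$. Label the ingoing and outgoing rays leaving its point $t$ by $v=t$ and $u=-t$. The Cauchy horizon will be at $v=\infty$. In the coordinates $(u,r)$ the metric again has the form (10), with $\eta=1$ and $u$ in place of $t$. Equations (11)–(13) apply, and we mark their variables with hats. On $\Gamma$,

$$\hat\delta=\delta,\qquad \hat P=Q/G,\qquad \hat Q=GP. \tag{19}$$

We work in the triangle $T$ bounded by $\Gamma$, $u=0$ and $v=v_0$, and obtain bounds independent of $v_0$. Again assume $|m|+|\hat\delta|\le\mu$. The radius decreases along both future null directions on $\Gamma$, and the Raychaudhuri equations preserve this. Thus $H<0$ and $\hat G<0$ in $T$.

Choose $\kappa'$ with $\kappa_1<\kappa'<a$. Take $r_a<r_1$ so close to $r_1$ that $f(r_a)>0$ and $f'/2>-\kappa'$ on $[r_a,r_1]$. For small $\mu$, the condition $H<0$ keeps $r$ above $r_a$. For large $\hat N$ we have

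$$f'/2+\hat N\max(-f/2,0)>-\kappa'\qquad\text{on }[r_a,r_\Gamma].$$

Since $\hat G<0$, the weight $\hat w=e^{\hat N(r-r_\Gamma)}$ then satisfies, for small $\mu$,

$$\hat K-\hat G\hat w'/\hat w\ge-\kappa'\qquad\text{in }T. \tag{20}$$

Let $\hat E(u)=\int\hat w\hat P^2dr$, taken over the part of the ray $u$ that lies in $T$. The inner end of this interval moves with velocity $\hat G$, so it contributes no boundary term when (16) is integrated. Also $|\hat Q|\le|\hat Q_\Gamma|+CR^{-1}\hat E^{1/2}$ by (12). Therefore

$$\frac{d\hat E}{du}\le(\kappa'+CR^{-1})\hat E+C\big(\hat P_\Gamma^2+\hat Q_\Gamma^2\big).$$

Take $R$ so large that $\kappa'+CR^{-1}\le a$. Since $\hat E(-v_0)=0$, equations (18) and (19) give

$$\hat E(u)\le C\varepsilon\,e^{au}. \tag{21}$$

Integrating (11) from $\Gamma$ now gives $|m|+|\hat\delta|\le C\varepsilon$, which again improves the provisional bound.

These estimates also give existence. An affine parameter on an outgoing ray is proportional to $\int e^{\hat\delta}dr$. By (21), the data on the ray are close in $H^1$ to the background data. Prolong them with constant $\phi$ to a fixed affine length, reaching just below $r_a$. The ingoing segment from the starting point on $\Gamma$ down to $r_b$ carries small data by (17).

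Cauchy stability gives a solution on the rectangle spanned by these two segments. The width of the rectangle in $u$ is bounded below, independently of $u$ and $v_0$, and the corner left between it and $\Gamma$ lies in the region already constructed. Finitely many such steps fill $T$. We may now let $v_0\to\infty$.

Fix a ray $u<0$. As $v\to\infty$ along it, $r$ decreases to a limit, the affine length stays finite, and $\phi$ is $H^1$ up to the end point. Continue $\phi$ past that point in any way that is small in $H^1$, solve the constraint for $r$, and apply Cauchy stability on the same rectangle. By uniqueness, the new solution agrees with the old one to the past of the ingoing ray through the end point.

No point of that ingoing ray can belong to a globally hyperbolic development of the data. Its past contains the whole line $r=r_0$, which has infinite proper length. The ray is therefore part of a Cauchy horizon, and the solution has been extended across it. The continuation of $\phi$ was free, which proves (a).

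For (b), put $P_j=\partial_r^jP$ and differentiate (12). Using (11)–(13) to eliminate the radial derivatives of $\delta$, $m$ and $Q$, we get

$$DP_j+(j+1)KP_j=S_j. \tag{22}$$

Here $S_0=-Q/r$. For $j\ge1$, $S_j$ is a polynomial in $Q,P_0,\dots,P_{j-1}$ with no constant term, whose coefficients are smooth functions of $r$, $m$ and $\delta$.

In the exterior, every integral curve of $D$ can be followed back to $\Sigma_0$ without leaving its side of $r_0$. Along such a curve $D\log w=Gw'/w$, so (15) gives

$$\exp\Big(-\int_{t'}^tK\Big)\le Ce^{-a'(t-t')}.$$

Let $Y$ be the supremum of $e^{at}|P|$ over a bounded time interval. Since $|Q|\le C\sup_r|P|$, integrating (22) for $j=0$ yields $Y\le C\sup|P(0,\cdot)|+CY/R$. Thus $P$ and $Q$ are $O(e^{-at})$ when $R$ is large. Induction in (22) then gives $P_j=O(e^{-at})$ for $j\le k-1$, with no further condition on $R$.

Equations (11) and (12) express $\partial_tP$ and $\partial_tm$ through radial derivatives. They also express $\delta$ and $Q$ as integrals from $r_0$, starting from zero and from (14). By induction on the number of time derivatives, all derivatives of $P$ and $Q$ of order at most $k-1$ are $O(e^{-at})$, and those of $G$ are bounded. On $\Gamma$ we have $\hat P_j=(G^{-1}D)^j(Q/G)$, so $\hat P_j=O(e^{au})$ there for $j\le k-1$.

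In the interior, integrate (22) along an ingoing ray from $\Gamma$:

$$\hat P_j(u,v)=e^{-(j+1)\int_{-v}^u\hat K}\,\hat P_j\big|_\Gamma+\int_{-v}^ue^{-(j+1)\int_{u'}^u\hat K}\,\hat S_j\,du'. \tag{23}$$

By (20), $\exp(-\int_{u'}^u\hat K)\le Ce^{\kappa'(u-u')}$. For $j=0$, the same absorption argument applied to $\sup_Te^{-au}|\hat P|$ shows that $\hat P$ and $\hat Q$ are $O(e^{au})$.

For $j\ge1$, choose $\kappa'$ again so that $\kappa_1<\kappa'<a/k$. This requires a larger $\hat N$ and a smaller $\varepsilon$, but no change in $R$. Induction in (23) gives $\hat P_j=O(e^{au})$ for $j\le k-1$, uniformly in $v$.

As $v\to\infty$, the first term of (23) tends to zero. The quantities $r$, $m$, $\hat\delta$ and $\hat Q$ have limits along each outgoing ray. By dominated convergence and induction, so does each $\hat P_j$. Hence $\phi$ is $C^k$ up to the end of the ray, as a function of $r$ and therefore of the affine parameter. Choosing a $C^k$ continuation in the construction above proves (b).

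The solutions of Theorem 1 include an open set of Cauchy data. The background has a complete Cauchy surface through its bifurcation spheres, and $\Sigma_0$ is a compact subset of the development of that surface. By Cauchy stability, all spherically symmetric data near the background in the energy norm have small $\varepsilon$. The charge may also be varied. A small change in $q$ adds a small multiple of $r^{-2}$ to $f$, and the inequalities (15) and (20) allow for this.

We can also remove the symmetry for linear waves. The profile is now chosen to make the exterior conformal to a product of two dimensional de Sitter space and a sphere.

**Theorem 2.** *Suppose that $f_0(x)=1-x^2$ on a neighbourhood of $[x_2,x_3]=[-1,1]$. There is $c_0>0$, depending only on that neighbourhood, with the following property for large $R$ and small $\gamma$. If $1<s\le2$ and $\kappa_1<c_0(s-1)$, then every solution of $\Box\phi=0$ on (7) with Cauchy data in $H^s_{\rm loc}\times H^{s-1}_{\rm loc}$ is locally $H^1$ up to the Cauchy horizon at $v=\infty$, $u<0$. If $\kappa_1=0$, this holds for every $s>1$.*

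For the proof, take $r_\Gamma$ and $r_c$ in the range where $f=1-(r-R)^2$, and decompose $\phi$ into real spherical harmonics. The mode $\ell=0$ obeys (18), by the earlier argument with $m=\delta=0$. For $\ell\ge1$ set

$$\psi=r\phi,\qquad y=R-\frac{R^2-1}{r},\qquad \tau=t_s+\tfrac12\log|1-y^2|.$$

Then $1-y^2=(R^2-1)f/r^2$ and $dr/f=dy/(1-y^2)$. The coordinates $(\tau,y)$ are regular across both future horizons, which lie at $y=\pm1$. With $\mathcal N=\partial_\tau+y\partial_y$, the wave equation becomes

$$(\mathcal N+\tfrac12)\psi=\Pi,\qquad(\mathcal N+\tfrac12)\Pi=\psi_{yy}-\mathcal V\psi,\qquad \mathcal V=\frac{\Lambda_\ell+rf'}{R^2-1}-\frac14, \tag{24}$$

where $\Lambda_\ell=\ell(\ell+1)/\gamma$. We have $|\mathcal V_y|\le C/R$, and $\mathcal V\ge1$ for small $\gamma$.

The decay comes from commuting with $\partial_y$, a device related to that of Mavrogiannis [15]. Put

$$\mathcal E_0=\Pi^2+\psi_y^2+\mathcal V\psi^2,\qquad \mathcal E_1=\Pi_y^2+\psi_{yy}^2+\mathcal V\psi_y^2 .$$

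Since $[\partial_y,\mathcal N]=\partial_y$, equation (24) gives

$$\begin{aligned}\partial_\tau\mathcal E_0+\partial_y(y\mathcal E_0-2\Pi\psi_y)&=-2\psi_y^2+y\mathcal V_y\psi^2,\\ \partial_\tau\mathcal E_1+\partial_y(y\mathcal E_1-2\Pi_y\psi_{yy})&=-2\mathcal E_1-2\psi_{yy}^2+y\mathcal V_y\psi_y^2-2\mathcal V_y\psi\Pi_y.\end{aligned} \tag{25}$$

Let $E_i=\int\mathcal E_i\,dy$ over $r_\Gamma\le r\le r_c$, and let $B_0$ be the sum of the two end values of $\mathcal E_0$. At both ends $|y|>1$, and the outward fluxes in (25) are at least $(|y|-1)\mathcal E_i$. Poincaré's inequality gives

$$\int\psi^2dy\le C\Big(B_0+\int\psi_y^2dy\Big),\qquad E_0\le C(B_0+E_1).$$

For large $R$ it follows that, uniformly in $\ell$,

$$\dot E_0\le-cB_0,\qquad \dot E_1\le-E_1+CR^{-2}E_0. \tag{26}$$

Thus $E_0$ is nonincreasing. Also $\dot E_0\le-c'E_0+cE_1$ for some $c'>0$, so for large $R$ the combination $E_0+(c+1)E_1$ decays like $e^{-c_0\tau}$. We take $c_0<1$, so that this rate also covers $\ell=0$.

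Sum over the modes with $\ell\ge1$. The evolution operator into the energy space has norm at most $C$ on $H^1\times L^2$, and at most $Ce^{-c_0\tau/2}$ on $H^2\times H^1$. By interpolation, its norm on $H^s\times H^{s-1}$ is at most $Ce^{-c_0(s-1)\tau/2}$. By (26), the total flux through $\Gamma$ between $\tau$ and $\tau+1$ is then $O(e^{-c_0(s-1)\tau})$. On $\Gamma$, $\tau$ and $-u$ differ by a constant.

In the interior we drop the hats. Now $G=f/2$ and $K=f'/2$, and each equation in (12) gains a term $\Lambda_\ell\phi/(2r)$ on its right side. Multiply the two equations by $2wQ$ and $2wP$, with $w=e^{N(r-r_\Gamma)}$, and combine them:

$$\begin{aligned}&\partial_u\big[w\big(P^2+\tfrac12\Lambda_\ell\phi^2\big)\big]+\partial_r\big[w\big(GP^2-Q^2+\tfrac12(G-1)\Lambda_\ell\phi^2\big)\big]\\&\quad+w\big[(K-NG)P^2+NQ^2+\tfrac12(N-K-NG)\Lambda_\ell\phi^2+2(1-G)PQ/r\big]=0.\end{aligned} \tag{27}$$

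Choose $\kappa_1<\kappa'<c_0(s-1)$. Since $G\le0$, the last bracket is at least $-\kappa'P^2+\frac12NQ^2$ for large $N$, uniformly in $\ell$.

Integrate (27) along an outgoing ray in $T$. The inner end contributes $-w(Q^2+\frac12\Lambda_\ell\phi^2)\le0$ to the rate of change of the energy. The contribution from $\Gamma$ is controlled by the exterior flux, which is integrable against $e^{-\kappa'u}$.

Gronwall's inequality now bounds $\int(P^2+\Lambda_\ell\phi^2)\,dr$ on each ray, and $\iint Q^2\,dr\,du$ on bounded intervals of $u$. The bounds are independent of $v_0$ and summable over the modes. They control all first derivatives of $\phi$ in the coordinates $(u,r)$, which are regular at the Cauchy horizon. Integration from $\Gamma$ then controls $\phi$ itself, and Theorem 2 follows.

For a definite example, take $f_0=1-x^2$ for $x\ge-3/2$ and $f_0=-(x+3)^3$ near $x=-3$, joined by any smooth negative function. Then $\kappa_1=0$ and $\kappa_2=\kappa_3=1$. In this one theory, an open set of spherically symmetric finite energy data has finite energy extensions, and for every $k$ an open set of $C^k$ data has $C^k$ extensions. On the same background, the linear blow-up theorem of [10] fails for every $s>1$, with no symmetry assumed.

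The nonlinear result is restricted to spherical symmetry, and $W$ was designed for the purpose. Without symmetry we make no claim at $s=1$, where beams that linger near the photon sphere are expected to obstruct stability [16]. Nor have we addressed quantum effects, which destabilise the Reissner–Nordström–de Sitter Cauchy horizon [17]. Within the classical spherically symmetric theory, causality and the dominant energy condition do not imply strong cosmic censorship, even in its rough form.
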